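\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\AP}{\mathcal{A}_{\mathcal{P}}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Rej}{\mathcal{R}}
\newcommand{\Tab}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lopen}{\mathsf{open}}
\newcommand{\lclose}{\mathsf{close}}
\newcommand{\linc}{\mathsf{inc}}
\newcommand{\lend}{\mathsf{end}}
\newcommand{\lrot}{\mathsf{rot}}
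\newcommand{\lgo}{\mathsf{go}}
\newcommand{\ltick}{\mathsf{tick}}
\newcommand{\pad}{\operatorname{pad}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\PrimeDFA}{\textsc{Prime-DFA}}
\newcommand{\Gap}{\textsc{Gap-Prime-DFA}}

\title{Distinguishing Prime DFAs from Highly Decomposable DFAs\\ is \ExpSpace-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A DFA is \emph{$k$-decomposable} if its language is an intersection of languages of DFAs with at most $k$ states. A minimal DFA with $n$ states is \emph{prime} if it is not $(n-1)$-decomposable.

Spenner showed that deciding primality is NP-hard, and Delb, Orlikowski, Sinclair-Banks, Spenner and W\k{e}grzycki then showed that it is \ExpSpace-complete. Their reduction uses an unbounded alphabet, and the factors in its decompositions save a single state.

We prove that, for every $\varepsilon>0$, it is \ExpSpace-hard even to distinguish prime DFAs from $n^\varepsilon$-decomposable ones. This holds for minimal safety DFAs over two letters. The result is optimal in both parameters: it fails for one letter, and over every fixed alphabet it fails if $n^\varepsilon$ is replaced by $n^{o(1)}$.

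\medskip\noindent
\textbf{Keywords:} deterministic finite automata, decomposition, primality, \ExpSpace-hardness, hardness of approximation
\end{abstract}

\section{Introduction}

A regular language whose minimal DFA is large may still be an intersection of languages with small DFAs. A DFA $\A$ is \emph{$k$-decomposable} if $\Lang(\A)=\bigcap_{i=1}^t\Lang(\A_i)$ for some DFAs $\A_i$, the \emph{factors}, with at most $k$ states each. It is \emph{composite} if this holds for some $k$ below the size of its minimal DFA, and \emph{prime} otherwise. Kupferman and Mosheiff \cite{KM} introduced these notions and placed the problem \PrimeDFA{} of deciding primality between NL and \ExpSpace.

The lower bound was raised to NP by Spenner \cite{SpNP}, to \textsc{PSpace} by Ruszil \cite{Ru}, and finally to \ExpSpace{} by Delb et al.\ \cite{DOSSW}. In all three reductions, the hard question is whether a single state can be saved. As pointed out in \cite{SpNP}, applications would rather call for factors that are much smaller than the given DFA. These results leave open whether such large savings are easier to detect. We show that they are not.

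\paragraph{Contributions}
For every $\varepsilon>0$, we give a polynomial-time reduction from an \ExpSpace-hard problem that outputs a minimal safety DFA over $\{0,1\}$, say with $n$ states. This DFA is prime for positive instances and $n^\varepsilon$-decomposable for negative ones (Theorem~\ref{thm:main}). In particular, \PrimeDFA{} is \ExpSpace-complete over two letters, and the smallest achievable factor size is \ExpSpace-hard to approximate within $n^{1-\varepsilon}$.

We also show, with no complexity-theoretic assumption, that over a fixed alphabet the gap cannot be widened to $n^{o(1)}$ (Theorem~\ref{thm:opt}). Finally, we obtain prime binary DFAs for which factors of size $n^\varepsilon$ suffice to reject all rejected words up to a doubly exponential length (Corollary~\ref{cor:long}).

Section~\ref{sec:main} contains the construction and the steps of the argument. The proofs omitted there are given in full in Appendix~\ref{app}.

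\paragraph{Related Work}
The closest work is \cite{DOSSW}. We reduce from the first of its two intermediate problems, intersection non-emptiness for DFAs with parametric letters; from there on, the two reductions differ. The alphabet in \cite{DOSSW} grows with the instance. The best lower bound we know to have been stated for a fixed alphabet is \textsc{PSpace}-hardness for five letters \cite{Ru}.

We share several ideas with earlier papers. Safety DFAs with an accepting sink, and pumping the run of a factor that is too small, are central to \cite{SpNP}. In \cite{Ru,DOSSW}, a factor that is too small is made uncertain about the state in which a subautomaton is started, and \cite{Ru} also works with sublanguages of the complement. Our use of cycles of coprime lengths is close to the analysis of unary DFAs in \cite{JKM}, where unary primality is shown to be decidable in logarithmic space. The checksums in our construction are Reed--Solomon codes \cite{RS}.

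Other restricted classes are studied in \cite{JMW,SpFin,BHJ}. That decompositions may need exponentially many factors is shown in \cite{SpWidth}.

\section{Preliminaries}

DFAs are complete unless called \emph{partial}; a partial DFA rejects a word on which its run is undefined. The \emph{size} $|\A|$ of a DFA is its number of states, and its \emph{index} $\ind(\A)$ is the size of the equivalent minimal DFA. We write $\Rej(\A)$ for the set of words that $\A$ rejects, and $\Rej_s$ for the set of words it rejects when started in state $s$. A \emph{sink} is a state that every letter fixes. A \emph{safety DFA} is a DFA whose language is prefix-closed. Hardness always refers to polynomial-time many-one reductions.

\begin{definition}
For a function $k$, the promise problem $\Gap[k]$ is the following. The input is a minimal DFA $\A$ with $n$ states. The answer has to be yes if $\A$ is prime, and no if $\A$ is composite and $k(n)$-decomposable.
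\end{definition}

The \emph{residuals} of a language $M$ are the sets $x^{-1}M=\{y\mid xy\in M\}$. For regular $M$, let $\|M\|$ be the number of non-empty residuals. The minimal DFA of $M$ has $\|M\|+1$ states if $M$ has an empty residual, and $\|M\|$ states otherwise. If a partial DFA with $m$ states decides $M$, then $\|M\|\le m$.

A \emph{certificate} for a word $w\in\Rej(\A)$ is a regular language $M$ with $w\in M\subseteq\Rej(\A)$. The \emph{cost} of $w$ is the least value of $\|M\|$ over all its certificates.

\begin{lemma}\label{lem:cost}
Let $\A$ be a DFA with a reachable accepting sink.
\begin{enumerate}
\item If every word in $\Rej(\A)$ has cost at most $k$, then $\A$ is $(k+1)$-decomposable.
\item If some word $w\in\Rej(\A)$ has cost at least $|\A|-1$, then $\A$ is minimal and prime.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are finitely many $M\subseteq\Rej(\A)$ with $\|M\|\le k$, and their complements intersect to $\Lang(\A)$.

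(ii) Let $\B$ reject $w$ and satisfy $\Lang(\A)\subseteq\Lang(\B)$. Then $\Rej(\B)$ is a certificate for $w$. It has an empty residual because $\A$ can reach an accepting sink. Hence $|\B|\ge|\A|$. This applies to the minimal DFA of $\Lang(\A)$, and to some factor of every decomposition.
\end{proof}

A word as in (ii) is a \emph{primality witness} in the sense of \cite{KM}.

\section{\ExpSpace-Hardness of \Gap}\label{sec:main}

Our main result is:

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$, the problem $\Gap[n^\varepsilon]$ is \ExpSpace-complete. It is hard already for safety DFAs over $\{0,1\}$ that have an accepting sink.
\end{theorem}

\subsubsection*{Proof Idea}
An instance $\PP$ of the source problem describes exponentially many DFAs and asks whether they accept a common word. Their current states form an exponentially large table. We build \emph{testers} that store such a table, but only as long as it has a short description. A certificate will have to guarantee that the run of a tester breaks down. If one of the DFAs rejects the input, the certificate can do so by following a single table entry.

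To keep certificates from following many entries, the input may contain blocks that add a vector of $\Fq^r$ to a register and then subtract it again. If the two vectors differ, table entries get overwritten. Protecting one entry takes one checksum, and thus a factor of $q$ in the number of states. But a certificate with fewer than $q^r$ states confuses two vectors, and then it protects only a bounded number of entries. On so few entries, every table looks like one with a short description. Hence, if $\PP$ is positive, such a certificate cannot exclude that the tester survives.

This yields a large gap in cost, but primality requires that \emph{every} state is needed. We therefore chain testers of levels $r=c,c-1,\dots,1$. The primality witness cycles through all states of each level. A certificate that saves a state on level $r$ cannot tell whether the tester of level $r-1$ has been started. It then has to deal with that tester and a counter at the same time, which costs more than it has saved.

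We define the DFA $\AP$ in Section~\ref{sec:constr}. In Section~\ref{sec:correct}, we analyze it and pass to two letters. Section~\ref{sec:opt} shows that the gap is optimal.

\subsection{Construction of $\AP$}\label{sec:constr}

A \emph{parametric DFA} $\PP$ consists of a state set $\Gamma$, an alphabet $\Pi$, an initial state $\gamma_0$, a set $F\subseteq\Gamma$ of accepting states, and two maps $\tau_{\pi,0},\tau_{\pi,1}\colon\Gamma\to\Gamma$ for each $\pi\in\Pi$. A \emph{valuation} $a\in\{0,1\}^\Pi$ turns $\PP$ into the DFA $\PP_a$ in which $\pi$ acts as $\tau_{\pi,a(\pi)}$. We call $\PP$ \emph{positive} if $\bigcap_a\Lang(\PP_a)\ne\emptyset$, and \emph{negative} otherwise.

\begin{lemma}[{\cite[Theorem 3.1]{DOSSW}}]\label{lem:source}
Deciding whether a parametric DFA is positive is \ExpSpace-hard.
\end{lemma}

For completeness, the appendix contains a short proof. From now on, fix $\PP$ and a constant $c\ge2$, and put $D=4c(c+1)$ and $d=2^D$. By adding letters that act as the identity, we may assume $|\Pi|\ge D$.

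\paragraph{Tables}
A \emph{table} is a map $f\colon\{0,1\}^\Pi\to\Gamma$. It is \emph{final} if all its values lie in $F$. Let $f_0$ be the constant table with value $\gamma_0$, and define the table $\pi f$ by $(\pi f)(a)=\tau_{\pi,a(\pi)}(f(a))$. Thus $\PP$ is positive if and only if some sequence of letters turns $f_0$ into a final table.

For $I\subseteq\Pi$, let $\Tab_I$ be the set of tables $f$ such that $f(a)$ depends only on the restriction $a|_I$. Let $\II$ be the set of $D$-element subsets of $\Pi$, fix some $I_0\in\II$, and let $\Tab=\bigcup_{I\in\II}\Tab_I$. Then $|\Tab|\le|\Pi|^D|\Gamma|^d$, which is polynomial in the size of $\PP$.

For $I\in\II$, let $a[I]\in\{0,\dots,d-1\}$ be the number with binary digits $a|_I$, taken in a fixed order of $\Pi$. The table $f[I,v\mapsto\gamma]$ has value $\gamma$ on all $a$ with $a[I]=v$ and agrees with $f$ elsewhere. The symbols $v,v'$ always range over $\{0,\dots,d-1\}$.

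\paragraph{Letters}
A \emph{kind} is a number $j\in\{0,\dots,c\}$. For each \emph{level} $r\in\{1,\dots,c\}$, let
\[
\Delta_r=\Pi\cup\{\lopen_I\mid I\in\II\}\cup\{\linc_1,\dots,\linc_r\}
\cup\{\lclose_{j,\gamma,v}\mid 0\le j\le c,\ \gamma\in\Gamma,\ 0\le v<d\}.
\]
Each level has its own copies of these letters, so that the sets $\Delta_r$ are disjoint; we suppress this in the notation. Level $r$ has four further letters $\lrot_r,\lgo_r,\ltick_r,\lend_r$. Let $\Sigma$ be the set of the letters of all levels, and let $q$ be the least prime with
\begin{equation}\label{eq:q}
q>\max\bigl\{\,d\,|\Tab|\,|\II|,\ \ 2|\Sigma|+2,\ \ 4\,(2^c(c+1))^c\,\bigr\}.
\end{equation}
We regard $0,\dots,d-1$ as distinct elements of the field $\Fq$, and we use $0^0=1$.

\begin{definition}\label{def:tester}
The \emph{tester of level $r$} has registers $0,\dots,r$. Register $0$ takes values in $V_0=\Tab\times\II\times\{0,\dots,d-1\}\times\Fq$, and register $i\ge1$ takes values in $V_i=\{0,\dots,c\}\times\Fq$. The letters of $\Delta_r\cup\{\lend_r\}$ act on each register separately, by the following partial maps.
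\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
letter & register $0$ holding $(f,I,v,\alpha)$ & register $i\ge1$ holding $(j,x)$\\\hline
$\pi$ & $(\pi f,I,v,\alpha)$ & $(j,x)$\\\hline
$\lopen_J$ & $(f,J,v,0)$ & $(j,0)$\\\hline
$\linc_h$ & $(f,I,v,\alpha+v^{h-1})$ & $(j,x+1)$ if $h=i$, else $(j,x)$\\\hline
$\lclose_{j',\gamma,v'}$ & $(f,I,v,0)$ if $\alpha=0$, & undefined if $x\ne0$ and $j'\ne j$,\\
 & else $(f[I,v\mapsto\gamma],I,v',0)$ & else $(j,0)$\\\hline
$\lend_r$ & unchanged if $f$ is final, else undefined & $(j,x)$
\end{tabular}
\end{center}
A step that would produce a table outside $\Tab$ is undefined as well. A step of the tester is defined if it is defined in every register. The \emph{start configurations of kind $j$} are
\[
\st_r(j,v)=\bigl((f_0,I_0,v,0),(j,0),\dots,(j,0)\bigr)\qquad(0\le v<d).
\]
A word $u\in\Delta_r^*$ \emph{kills kind $j$} if, for every $v$, the run on $u\,\lend_r$ from $\st_r(j,v)$ is undefined.
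\end{definition}

By Bertrand's postulate, there are primes $p_0\in(q^2,2q^2]$ and $p_i\in(2^{i-1}(c+1)q,\,2^i(c+1)q]$ for $1\le i\le c$. By \eqref{eq:q}, they are distinct and satisfy $|V_i|<p_i\le2q^2$. Identify $V_i$ with an arbitrary subset of $\Z_{p_i}$. On the remaining elements of $\Z_{p_i}$, all maps of Definition~\ref{def:tester} are undefined. Let
\[
Y_r=\Z_{p_0}\times\dots\times\Z_{p_r},\qquad N_r=|Y_r|.
\]
Again by \eqref{eq:q}, we have $N_r\le2q^2(2^c(c+1))^cq^r\le q^{r+3}/2$, and therefore
\begin{equation}\label{eq:size}
q^4\cdot q^{r-1}\ \ge\ N_r+q^4\qquad\text{for }2\le r\le c.
\end{equation}

\begin{definition}\label{def:AP}
The DFA $\AP$ has alphabet $\Sigma$. Its state set is the disjoint union of $Y_1,\dots,Y_c$, of copies $C_1,\dots,C_{c-1}$ of $\Z_{q^4}$, and of two sinks $s_+,s_-$. The initial state is $0\in Y_c$, and $s_-$ is the only rejecting state. The transitions from $y\in Y_r$ are as follows.
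\begin{itemize}
\item $\lrot_r$ adds $1$ to every coordinate, and $\ltick_r$ fixes $y$.
\item A letter of $\Delta_r$ performs the step of the tester if it is defined, and leads to $s_-$ otherwise.
\item $\lend_r$ leads to $s_+$ if the step of the tester is defined, and to $s_-$ otherwise.
\item For $r\ge2$, the letter $\lgo_r$ leads to
\[
\begin{cases}
0\in C_{r-1}&\text{if }y=0,\\
\st_{r-1}(j,\,y_j\bmod d)\in Y_{r-1}&\text{if $y_j\in\{1,\dots,p_j-1\}$ is the only non-zero coordinate},\\
s_-&\text{if at least two coordinates are non-zero.}
\end{cases}
\]
\item $\lgo_1$ leads from $0\in Y_1$ to $s_-$.
\end{itemize}
On $C_r$, the letters of $\Delta_r$ fix every state, $\ltick_r$ adds $1$, and $\lend_r$ leads from $0\in C_r$ to $0\in Y_r$. All other transitions out of non-sinks lead to $s_+$.
\end{definition}

For fixed $c$, both $q$ and $|\AP|$ are polynomial in the size of $\PP$. Representing each table in $\Tab$ by the bits it depends on and its at most $d$ values, we can construct $\AP$ in polynomial time. By the Chinese remainder theorem, the powers of $\lrot_r$ realize every translation of $Y_r$. We will prove:

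\begin{lemma}\label{lem:key}
The DFA $\AP$ has the following properties.
\begin{enumerate}
\item $\ind(\AP)\ge q^c$.
\item If $\PP$ is negative, then every word in $\Rej(\AP)$ has cost at most $2cq^6$.
\item If $\PP$ is positive, then some word in $\Rej(\AP)$ has cost at least $|\AP|-1$.
\end{enumerate}
\end{lemma}

The gap arises because the exponent in (ii) does not depend on $c$.

\subsection{Correctness of the Reduction}\label{sec:correct}

We first study a single tester, and then the chain of all testers.

\subsubsection{The Cost of Killing a Kind}

For negative instances, almost all kinds can be killed cheaply.

\begin{lemma}\label{lem:no}
Let $\PP$ be negative and $u\in\Delta_r^*$. There are a kind $j$ and a regular language $H\subseteq\Delta_r^*$ with $u\in H$ and $\|H\|\le q^2$ such that every word in $H$ kills every kind other than $j$.
\end{lemma}

Either some register $i\ge1$ holds a non-zero count at a $\lclose$-letter of $u$, and it suffices to watch this register. Or no table entry is ever overwritten, and it suffices to watch the entry of a rejecting valuation together with its checksum.

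For positive instances, even a single kind is expensive.

\begin{lemma}\label{lem:yes}
Let $\PP$ be positive. For every level $r$, there is a word $u_r\in\Delta_r^*$ with the following property. If $j$ is a kind and $H\subseteq\Delta_r^*$ is a regular language with $u_r\in H$ all of whose words kill kind $j$, then $\|H\|\ge q^r$.
\end{lemma}

The proof considers the set $S$ of tables that the tester may hold while the minimal DFA of $H$ is in a given state. If $\|H\|<q^r$, then, within each $\Tab_I$, membership in $S$ depends on few entries. The next lemma shows that these entries can be chosen independently of $I$. Call $S\subseteq\Tab$ \emph{loose} if, for every $I\in\II$, there is a set $Z_I\subseteq\{0,\dots,d-1\}$ with $|Z_I|\le c$ such that
\[
f\in S\cap\Tab_I,\quad v\notin Z_I,\quad\gamma\in\Gamma\qquad\text{imply}\qquad f[I,v\mapsto\gamma]\in S.
\]
Call a table \emph{small} if it depends on at most $2c$ bits. Small tables belong to $\Tab$.

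\begin{lemma}\label{lem:global}
For every loose set $S$, there is a set $X$ of at most $c$ valuations such that any two small tables that agree on $X$ are both in $S$ or both outside $S$.
\end{lemma}

\subsubsection{From the Testers to \ExpSpace-Hardness}

Lemma~\ref{lem:key}\,(ii) follows from Lemma~\ref{lem:no} by induction on the level. On each $Y_r$, a certificate follows at most two coordinates. The delicate case is a run that reads $\lgo_r$ in the state $0$, since checking all coordinates is too expensive. The certificate checks only the coordinate $j$ provided by Lemma~\ref{lem:no}. If another coordinate is non-zero, the run moves to $s_-$ or to a start configuration of a kind other than $j$, which is then killed.

For Lemma~\ref{lem:key}\,(iii), consider a certificate with fewer than $N_r$ residuals along $\lrot_r^{N_r}$. It loses track of some coordinate $j$, and so it has to kill kind $j$ on level $r-1$. By Lemma~\ref{lem:yes}, this takes $q^{r-1}$ residuals for each of the $q^4$ counter values. By \eqref{eq:size}, nothing has been saved.

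It remains to shrink the alphabet. To preserve primality, the encoding must not create a single dispensable state.

\begin{lemma}\label{lem:binary}
Let $\A$ be a DFA over $\Sigma$ with sinks $s_+$ and $s_-$, where $s_-$ is the only rejecting state. Let $\ell=2|\Sigma|+2$. One can construct in polynomial time a safety DFA $\A'$ over $\{0,1\}$ with a reachable accepting sink such that the following hold.
\begin{enumerate}
\item $\ind(\A')\ge\ind(\A)$.
\item If all words in $\Rej(\A)$ have cost at most $k$, then all words in $\Rej(\A')$ have cost at most $k\ell+2$.
\item If some word in $\Rej(\A)$ has cost at least $|\A|-1$, then some word in $\Rej(\A')$ has cost at least $|\A'|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound holds because \PrimeDFA{} is in \ExpSpace{} \cite[Theorem 2.4]{KM}. For the lower bound, let $c=\lceil8/\varepsilon\rceil\ge9$. Given $\PP$, construct $\AP$, apply Lemma~\ref{lem:binary}, and minimize. This takes polynomial time and yields a minimal binary safety DFA with an accepting sink. By part (i) of Lemmas~\ref{lem:key} and~\ref{lem:binary}, it has $n\ge q^c$ states.

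If $\PP$ is positive, this DFA is prime by part (iii) of the two lemmas and Lemma~\ref{lem:cost}. If $\PP$ is negative, it is $(2cq^6\ell+3)$-decomposable by part (ii) of the two lemmas and Lemma~\ref{lem:cost}. By \eqref{eq:q}, we have $2cq^6\ell+3\le q^8\le n^\varepsilon<n$. Now Lemma~\ref{lem:source} gives the theorem.
\end{proof}

\subsection{Optimality of the Gap}\label{sec:opt}

Two letters are necessary in Theorem~\ref{thm:main}, since primality of minimal unary DFAs is decidable in logarithmic space \cite{JKM}. The bound $n^\varepsilon$ cannot be improved either:

\begin{theorem}\label{thm:opt}
Let $k(n)=n^{o(1)}$. Over every fixed alphabet, $\Gap[k]$ is not \ExpSpace-hard.
\end{theorem}

The reason is that the algorithm of \cite{KM}, restricted to factors of size $k$, needs space exponential only in $k\log k$. Hardness would therefore contradict the space hierarchy theorem.

\section{Discussion}

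We have shown that primality remains \ExpSpace-hard over two letters and under the promise that composite inputs have factors of size $n^\varepsilon$. We close with some consequences and limits of this result.

\subsection{Approximation and Primality Witnesses}

Call the least $k$ for which a DFA is $k$-decomposable its \emph{depth}. A minimal prime DFA with $n$ states has depth $n$. Theorem~\ref{thm:main}, applied with $\varepsilon/2$, therefore gives:

\begin{corollary}
For every $\varepsilon\in(0,1)$, approximating the depth of a minimal binary DFA with $n$ states within a factor of $n^{1-\varepsilon}$ is \ExpSpace-hard.
\end{corollary}

The construction also shows that short words may reveal very little about the depth.

\begin{corollary}\label{cor:long}
For every $\varepsilon\in(0,1)$, there are $\eta>0$ and infinitely many minimal prime binary DFAs $\A$ with the following property, where $n=|\A|$. Every word in $\Rej(\A)$ of length less than $2^{2^{n^\eta}}$ is rejected by a DFA $\B$ with $\Lang(\A)\subseteq\Lang(\B)$ and $|\B|\le n^\varepsilon$.
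\end{corollary}

\begin{proof}
Apply the proof of Lemma~\ref{lem:source} to a machine of size polynomial in $m$ that marks $2^{m-1}$ of its $2^m$ cells, runs a binary counter on them, and then accepts. The resulting $\PP$ is positive, but every word accepted by all $\PP_a$ has length at least $2^{2^{m-1}}$. The reduction yields a prime DFA with $n=m^{O(1)}$ states.

Lemma~\ref{lem:no} uses negativity only to find a valuation that rejects the $\Pi$-letters of $u$. When a certificate for $w$ is built in Lemmas~\ref{lem:binary}\,(ii) and~\ref{lem:key}\,(ii), it is applied only to words $u$ with $|u|\le|w|$. So the cost bound of the negative case holds whenever $|w|<2^{2^{m-1}}$.
\end{proof}

\subsection{Variants of the Problem}

S-primality \cite{SpFin} compares the factors with the size of the given DFA instead of its index. Since our instances are minimal, Theorem~\ref{thm:main} holds for this variant as well.

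Our decompositions have small factors, but many of them. This is unavoidable. If polynomially many factors sufficed for all negative instances, one could guess and verify them in polynomial space, contradicting $\textsc{PSpace}\ne\ExpSpace$.

Theorem~\ref{thm:opt} concerns fixed alphabets. We do not know whether a wider gap is \ExpSpace-hard when the alphabet is part of the input.

\appendix

\section{\ExpSpace-Hardness of \Gap{} -- Proofs}\label{app}

The appendix follows the order of Section~\ref{sec:main} and uses its notation.

\subsection{Construction of $\AP$ -- Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:source}]
As in \cite{DOSSW}, a valuation selects the tape cell to be checked. Given a deterministic one-tape Turing machine and $m$ in unary, it is \ExpSpace-hard to decide whether the machine, started on cell $0$ of a blank tape, accepts without leaving the cells $0,\dots,2^m-1$. We describe a step of the machine by a block
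\[
\theta\ \pi_1\,(\beta_1,\beta_1')\cdots\pi_m\,(\beta_m,\beta_m').
\]
Here $\theta$ is a transition of the machine, and the bits $\beta_i$ and $\beta'_i$ spell the head positions $h$ before and $h'$ after the step, least significant bit first. Only the letters $\pi_i$ use the valuation $a$. They reveal the bits of the number $z=\sum_ia(\pi_i)2^{i-1}$. With polynomially many states, $\PP_a$ checks the following.
\begin{itemize}
\item The input is a sequence of blocks whose transitions form a path from the initial to the accepting control state. The first block has $h=0$, and every block has $h'=h\pm1$ as prescribed by $\theta$.
\item Every block but the first has $h=z$ if and only if the preceding block has $h'=z$.
\item Every block with $h=z$ reads the symbol written by the last earlier block with $h=z$, or the blank if there is no such block.
\end{itemize}
A word passes these checks for all $z$ if and only if it describes an accepting computation on the given cells.
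\end{proof}

\subsection{Correctness of the Reduction -- Proofs}

\subsubsection{The Cost of Killing a Kind -- Proofs}

For $x\in\Fq^r$, let $\lambda_v(x)=\sum_{h=1}^rx_hv^{h-1}$. The \emph{balance} of a word over $\Delta_r$ is the vector $x\in\Fq^r$ in which $x_h$ counts the letters $\linc_h$ after the last $\lopen$- or $\lclose$-letter (or in the whole word, if there is none). Its \emph{current set} is the index of its last $\lopen$-letter (or $I_0$, if there is none).

Suppose that the run from a start configuration of kind $j$ is defined on a word with balance $x$ and current set $I$. Then, by Definition~\ref{def:tester}, it ends in a configuration of the form
\begin{equation}\label{eq:conf}
\bigl((f,I,v,\lambda_v(x)),(j,x_1),\dots,(j,x_r)\bigr).
\end{equation}
Here we use that $v$ changes only at $\lclose$-letters, which reset both $\alpha$ and the balance.

\begin{proof}[Proof of Lemma~\ref{lem:no}]
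\emph{Case 1: Some $\lclose$-letter of $u$ follows a prefix with non-zero balance.} Say that this letter has first index $j$ and that the balance has $x_i\ne0$. Let $H$ be the set of words that have such a position, for the same $i$ and $j$. A DFA for $H$ stores $x_i$ until it finds the position, so $\|H\|\le q+1$. By \eqref{eq:conf}, a run of any kind other than $j$ becomes undefined at this position at the latest.

\emph{Case 2: Otherwise.} Since $\PP$ is negative, some $\PP_a$ rejects the sequence of $\Pi$-letters of $u$. Let $H$ be the set of words such that
\begin{itemize}
\item $\PP_a$ rejects the sequence of their $\Pi$-letters, and
\item $\lambda_{a[I]}(x)=0$ for the balance $x$ and current set $I$ of every prefix that is followed by a $\lclose$-letter.
\end{itemize}
Then $u\in H$. A partial DFA for $H$ stores the state of $\PP_a$, the number $a[I]$ and the value $\lambda_{a[I]}(x)$. Hence $\|H\|\le|\Gamma|dq\le q^2$.

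Consider a run on a word of $H$ from any start configuration. We claim that, as long as it is defined, the entry $f(a)$ of its table is the current state of $\PP_a$. This holds initially, and only $\lclose$-letters could destroy it. If $v=a[I]$ at such a letter, then $\alpha=0$ by \eqref{eq:conf}, and $f$ is unchanged. If $v\ne a[I]$, then $f[I,v\mapsto\gamma]$ agrees with $f$ at $a$. This proves the claim. So if the run reaches the end of the word, its table is not final, and the step on $\lend_r$ is undefined. Thus the words of $H$ kill all kinds, and any $j$ will do.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
For $|I|\le D$, view the tables in $\Tab_I$ as maps on $\{0,1\}^I$. Call $\beta\in\{0,1\}^I$ \emph{essential} if there are two tables in $\Tab_I$ that differ only at $\beta$ and of which exactly one is in $S$. Let $E_I$ be the set of essential points. Changing one entry at a time shows:
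\begin{equation}\label{eq:ess}
\text{Tables in $\Tab_I$ that agree on $E_I$ are both in $S$ or both outside $S$.}
\end{equation}

Let $I\subseteq I'$ with $|I'|\le D$. Then \emph{every $\beta\in E_I$ has an extension in $E_{I'}$}. Indeed, the two tables that witness $\beta\in E_I$ lie in $\Tab_{I'}$. By \eqref{eq:ess}, they differ at a point of $E_{I'}$, and they differ only at extensions of $\beta$. In particular, $|E_I|\le|E_{I'}|$. Looseness gives $|E_{I'}|\le c$ for $I'\in\II$. Hence $|E_I|\le c$ whenever $|I|\le D$.

Start with the empty set $I$, and keep adding at most $4c$ elements at a time as long as this can increase $|E_I|$. There are at most $c$ increases, so all sets considered have at most $4c(c+1)=D$ elements. We end with a set $I_*$ with $|I_*|\le4c^2$. Call $I\supseteq I_*$ \emph{near} if $|I\setminus I_*|\le4c$. For near $I$, we have $|E_I|=|E_{I_*}|$. So every $\beta\in E_{I_*}$ has exactly one extension $\beta_I\in E_I$, and $E_I$ consists of these extensions.

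For $\beta\in E_{I_*}$, define a valuation $a_\beta$ that extends $\beta$ by setting $a_\beta(\pi)=\beta_{I_*\cup\{\pi\}}(\pi)$ for $\pi\notin I_*$. If $I$ is near and $\pi\in I\setminus I_*$, then $\beta_{I_*\cup\{\pi\}}$ has an extension in $E_I$, which can only be $\beta_I$. Hence $\beta_I=a_\beta|_I$.

Let $X=\{a_\beta\mid\beta\in E_{I_*}\}$. Any two small tables lie in $\Tab_I$ for a common near set $I$. If they agree on $X$, then they agree on $E_I$, and \eqref{eq:ess} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:yes}]
\emph{The word $u_r$.} For $x\in\Fq^r$, let $\linc(x)=\linc_1^{x_1}\cdots\linc_r^{x_r}$, with exponents in $\{0,\dots,q-1\}$. Let $\mathcal N$ be the finite set of all \emph{neutral blocks}
\[
\lopen_I\ \linc(x)\ \linc(-x)\ \lclose_{j,\gamma,v'},
\]
for all choices of $I,x,j,\gamma,v'$. For a state $t$ of a DFA over $\Delta_r$, we write $t\cdot y$ for the state reached from $t$ on $y$. Call $t$ \emph{recurrent} if, for every $y\in\mathcal N^*$, there is a $y'\in\mathcal N^*$ with $t\cdot yy'=t$. From every state, some word in $\mathcal N^*$ leads to a recurrent state. Moreover, words in $\mathcal N^*$ lead from recurrent states to recurrent states.

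Hence there is a single word $G\in\mathcal N^*$ that leads every state of every DFA with at most $q^r$ states to a recurrent state. To obtain it, go through the finitely many pairs of such a DFA and a state, and extend the word built so far until it works for the current pair.

Let $\pi_1\cdots\pi_m$ be accepted by all $\PP_a$, and put
\[
u_r=G\,\pi_1\,G\,\pi_2\cdots\pi_m\,G.
\]
Let $g_0=f_0$ and $g_i=\pi_ig_{i-1}$. These tables need not lie in $\Tab$. The table $g_m$ is final.

Let $j$ and $H$ be as in the lemma, and assume $\|H\|<q^r$. The minimal DFA $\B$ of $H$ has at most $q^r$ states. Fewer than $q^r$ of them are \emph{live}, that is, can reach an accepting state. For $0\le i\le m$, let $t_i$ be the state of $\B$ after $G\pi_1\cdots\pi_iG$. Every $t_i$ is live and recurrent, and $t_m$ is accepting.

\emph{The possible tables.} For a state $t$ of $\B$, let $W(t)$ be the set of pairs $(f,v)$ for which some word leads $\B$ from its initial state to $t$ and leads the tester from some start configuration of kind $j$ to $((f,I,v,0),(j,0),\dots,(j,0))$ for some $I$. In a configuration of this form, a neutral block changes at most $I$. So $W(t)\subseteq W(t\cdot y)$ for $y\in\mathcal N^*$, with equality if $t$ is recurrent. Let
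\[
S_i=\{f\in\Tab\mid(f,v)\in W(t_i)\text{ for all }v\}.
\]
Since $G\in\mathcal N^*$, we have
\begin{equation}\label{eq:step}
f_0\in S_0,\qquad\text{and}\qquad f\in S_{i-1},\ \pi_if\in\Tab\ \text{ imply }\ \pi_if\in S_i.
\end{equation}

\emph{Claim 1: Every $S_i$ is loose.} Fix $I\in\II$. Every state $t_i\cdot\lopen_I\linc(x)$ is live, because we can complete the neutral block and then return to $t_i$. There are $q^r$ vectors $x$, so two vectors $x\ne x'$ give the same state. Let $Z_I=\{v\mid\lambda_v(x'-x)=0\}$. Its elements are roots of a non-zero polynomial of degree less than $r$, so $|Z_I|\le c$.

Let $f\in S_i\cap\Tab_I$, $v\notin Z_I$ and $\gamma\in\Gamma$. For arbitrary $v'$, consider
\[
y=\lopen_I\ \linc(x')\ \linc(-x)\ \lclose_{j,\gamma,v'}.
\]
From $t_i$, this word leads to the same state as the neutral block with $x$ in place of $x'$. Hence $W(t_i\cdot y)=W(t_i)$. Now run the tester on $y$ from a configuration that witnesses $(f,v)\in W(t_i)$. It reaches the last letter with $\alpha=\lambda_v(x'-x)\ne0$. Registers $1,\dots,r$ survive this letter because its first index is $j$. Register $0$ moves to $(f[I,v\mapsto\gamma],I,v',0)$, which is defined because the new table lies in $\Tab_I$. So $(f[I,v\mapsto\gamma],v')\in W(t_i)$ for all $v'$, which proves Claim~1.

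Let $X_i$ be the set that Lemma~\ref{lem:global} provides for $S_i$. Any $s\ge1$ valuations can be told apart by at most $s-1$ bits, since each further bit can be chosen to split a group not yet told apart. This yields:
\begin{quote}
$(*)$ For every table $g$ and every set $X$ of at most $2c$ valuations, there is a table that depends on at most $2c-1$ bits, agrees with $g$ on $X$, and takes only values that $g$ takes.
\end{quote}

\emph{Claim 2: Every small table that agrees with $g_i$ on $X_i$ belongs to $S_i$.} By the choice of $X_i$, it suffices to find one such table in $S_i$. For $i=0$, take $f_0$. For $i>0$, apply $(*)$ to $g_{i-1}$ and $X_{i-1}\cup X_i$ to get a table $f$. By induction, $f\in S_{i-1}$. The table $\pi_if$ depends on at most one further bit, so it is small. It agrees with $g_i$ on $X_i$, and it lies in $S_i$ by \eqref{eq:step}. This proves Claim~2.

Finally, apply $(*)$ to $g_m$ and $X_m$. The resulting table is final, and it lies in $S_m$ by Claim~2. So some word leads $\B$ to the accepting state $t_m$ and leads the tester from a start configuration of kind $j$ to a configuration with a final table. This word is in $H$ and does not kill kind $j$, a contradiction.
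\end{proof}

\subsubsection{From the Testers to \ExpSpace-Hardness -- Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:key}\,(i)]
All $N_c\ge q^c$ states of $Y_c$ are reachable by $\lrot_c$. Let $y,y'\in Y_c$ differ in coordinate $j$, and pick $i\ne j$. Since $p_i\ge3$, some translation makes coordinate $i$ non-zero in both states and makes all other coordinates of $y$ zero. After it, $y'$ has the two non-zero coordinates $i$ and $j$. So the corresponding power of $\lrot_c$, followed by $\lgo_c$, is accepted from $y$ and rejected from $y'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}\,(ii)]
We prove by induction on $r$: for all $y\in Y_r$ and $w\in\Rej_y$, there is a regular $M$ with $w\in M\subseteq\Rej_y$ and $\|M\|\le2rq^6$.

Let $\Lambda=\Delta_r\cup\{\lrot_r,\ltick_r\}$. Each letter of $\Lambda$ acts on every coordinate of $Y_r$ separately by a partial map, and it leads to $s_-$ if one of these maps is undefined. Write $w=u\sigma w'$, where $\sigma$ is the letter on which the run from $y$ leaves $Y_r$. Then $u\in\Lambda^*$. Let $y'\in Y_r$ be the state reached on $u$.

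For a set $J$ of at most two coordinates, consider the partial DFA over $\Lambda$ that simulates just these coordinates, starts in $y|_J$, and accepts only in $y'|_J$. It has at most $4q^4$ states, and its language $U_J$ contains $u$. Every word of $U_J$ leads $\AP$ from $y$ either to $s_-$ or to a state of $Y_r$ that agrees with $y'$ on $J$.

In each case below, we choose $M=U_J\,\sigma\,M'$ with $w'\in M'$, and the accepting state of the partial DFA has no $\sigma$-transition. Hence $\|M\|\le4q^4+\|M'\|$. We will always have $\|M'\|\le q^6+2(r-1)q^6$, which gives the required bound. The cases are exhaustive because the run on $w$ avoids $s_+$. Note that $\Rej_{s_-}=\Sigma^*$.

\emph{Case 1: $\sigma\in\Delta_r\cup\{\lend_r\}$.} The step on $\sigma$ is undefined in some coordinate $i$ of $y'$. Take $J=\{i\}$ and $M'=\Sigma^*$.

\emph{Case 2: $\sigma=\lgo_r$ leads from $y'$ to $s_-$.} Let $J=\{0,1\}$ if $r=1$, and let $J$ consist of two non-zero coordinates of $y'$ otherwise. Take $M'=\Sigma^*$.

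\emph{Case 3: $\sigma=\lgo_r$, $r\ge2$, and $y'_j$ is the only non-zero coordinate.} Take $J=\{j\}$. Every word of $U_J\sigma$ leads to $s_-$ or to $s=\st_{r-1}(j,y'_j\bmod d)$. Obtain $M'$ from the induction hypothesis for $s$ and $w'$.

\emph{Case 4: $\sigma=\lgo_r$, $r\ge2$, and $y'=0$.} Then $w'=z\,\lend_{r-1}\,w''$, where $z$ is a word over $\Delta_{r-1}\cup\{\ltick_{r-1}\}$ whose number of ticks is divisible by $q^4$, and $w''$ is rejected from $0\in Y_{r-1}$. Obtain $M''$ from the induction hypothesis for this state and $w''$. Apply Lemma~\ref{lem:no} to $z$ with its ticks erased, and get $j$ and $H$. Let $H'$ be the set of words obtained from words of $H$ by inserting, at arbitrary positions, a number of letters $\ltick_{r-1}$ that is divisible by $q^4$. Then $z\in H'$ and $\|H'\|\le q^6$. Take
\[
J=\{j\}\cap\{0,\dots,r\},\qquad M'=H'\,\lend_{r-1}\,M''.
\]
As $\lend_{r-1}$ does not occur in $H'$, we have $\|M'\|\le q^6+\|M''\|$. Every word of $U_J\sigma$ leads to $s_-$, to a start configuration of a kind other than $j$, or to $0\in C_{r-1}$. The words of $H'\lend_{r-1}$ lead from the first two to $s_-$, and from the last to $0\in Y_{r-1}$. So $M\subseteq\Rej_y$.
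\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}\,(iii)]
For $u=\sigma_1\cdots\sigma_m\in\Delta_r^*$, let $\pad(u)=T\sigma_1T\cdots\sigma_mT$ with $T=\ltick_r^{q^4}$. With the words $u_r$ of Lemma~\ref{lem:yes}, define
\[
w_1=\lrot_1^{N_1}\lgo_1,\qquad
w_r=\lrot_r^{N_r}\ \lgo_r\ \pad(u_{r-1})\ \lend_{r-1}\ w_{r-1}\quad(2\le r\le c).
\]
The word $w=w_c$ is rejected. Write $w=z_rw_r$; the prefix $z_r$ leads to $0\in Y_r$. Let $M$ be a certificate for $w$.

\emph{Classes of residuals.} Let $\mathcal Y_r$ be the set of residuals $z^{-1}M$ such that $z$ leads into $Y_r$ and $z^{-1}M$ contains a word beginning with $\lrot_r$. For $\rho\in C_r$, let $\mathcal C_{r,\rho}$ be the set of non-empty residuals $z^{-1}M$ such that $z$ leads to $\rho$. The run on $w$ visits every $\rho\in C_r$, so no $\mathcal C_{r,\rho}$ is empty.

If $z$ leads to $s$, then $z^{-1}M\subseteq\Rej_s$. Definition~\ref{def:AP} shows the following.
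\begin{itemize}
\item For $s\in Y_r$ or $s\in C_r$, every word in $\Rej_s$ begins with a letter of level $r$.
\item For $s\in C_r$, no word in $\Rej_s$ begins with $\lrot_r$.
\item For $\rho\in C_r$, every word in $\Rej_\rho$ contains $\lend_r$, and the number of ticks before the first $\lend_r$ is $-\rho$ modulo $q^4$.
\end{itemize}
Hence all these classes are pairwise disjoint. None of them contains $w^{-1}M$, because this residual contains the empty word. Since $|\AP|-1=\sum_rN_r+(c-1)q^4+1$, it suffices to show
\begin{equation}\label{eq:goal}
|\mathcal Y_1|\ge N_1\qquad\text{and}\qquad
|\mathcal Y_r|+\sum_{\rho\in C_{r-1}}|\mathcal C_{r-1,\rho}|\ge N_r+q^4\quad(2\le r\le c).
\end{equation}
Fix $r\ge1$. If $|\mathcal Y_r|\ge N_r$, we are done. So assume $|\mathcal Y_r|<N_r$.

\emph{A coordinate is lost.} The residuals $(z_r\lrot_r^t)^{-1}M$ with $0\le t<N_r$ belong to $\mathcal Y_r$, so two of them coincide. Thus there is an $e$ with $0<e<N_r$ such that
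\[
(z_r\lrot_r^{N_r+ke})^{-1}M=(z_r\lrot_r^{N_r})^{-1}M\qquad\text{for all }k\ge0.
\]
As $N_r=p_0\cdots p_r$, some $p_j$ with $j\le r$ does not divide $e$. By the Chinese remainder theorem, $ke$ can be given any residue modulo $p_j$ while being divisible by all other $p_i$. So $(z_r\lrot_r^{N_r})^{-1}M\subseteq\Rej_y$ for every $y\in Y_r$ that is zero outside coordinate $j$.

For $r=1$, this is impossible: the residual contains $\lgo_1$, which is accepted from every $y\ne0$. So $r\ge2$. Since $p_j>d$, we obtain
\[
M':=(z_r\lrot_r^{N_r}\lgo_r)^{-1}M\ \subseteq\ \Rej_{\st_{r-1}(j,v)}\qquad\text{for all }v.
\]

\emph{The price of the loss.} Let
\[
H=\{u\in\Delta_{r-1}^*\mid\pad(u)\,\lend_{r-1}\,w_{r-1}\in M'\}.
\]
This language is regular and contains $u_{r-1}$. Each $u\in H$ kills kind $j$, since otherwise $\pad(u)\lend_{r-1}$ would lead from some $\st_{r-1}(j,v)$ to $s_+$. By Lemma~\ref{lem:yes}, $\|H\|\ge q^{r-1}$.

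Fix $\rho\in\{0,\dots,q^4-1\}$, and let $\pad_\rho(u)$ be $\pad(u)$ without its last $q^4-\rho$ ticks. A word $\sigma_1\cdots\sigma_m$ is in $u^{-1}H$ if and only if
\[
\ltick_{r-1}^{q^4-\rho}\ \sigma_1T\cdots\sigma_mT\ \lend_{r-1}\,w_{r-1}\ \in\ \pad_\rho(u)^{-1}M'.
\]
So $\pad_\rho(u)^{-1}M'$ determines $u^{-1}H$. If the latter is non-empty, then so is the former, which then belongs to $\mathcal C_{r-1,\rho}$. Hence $|\mathcal C_{r-1,\rho}|\ge q^{r-1}$ for each of the $q^4$ values of $\rho$. Now \eqref{eq:size} gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:binary}]
Let $\Sigma=\{\sigma_1,\dots,\sigma_m\}$, so that $\ell=2m+2$. Let $\A$ have $n$ states, initial state $s_0$ and transition function $\delta$. The states of $\A'$ are the pairs $(s,i)$ of a state $s\ne s_+$ of $\A$ and a \emph{phase} $i\in\Z_\ell$, a state $b$, and two sinks $b_+,b_-$. We read $(s_+,i)$ as $b_+$. The initial state is $(s_0,0)$, and only $b_-$ is rejecting. The transitions are
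\[
(s,i)\xrightarrow{0}(s,i+1),\qquad
(s,2h)\xrightarrow{1}(\delta(s,\sigma_h),2h+1)\ \ (1\le h\le m),\qquad
(s_-,1)\xrightarrow{1}b\xrightarrow{1}b_-.
\]
All other transitions out of non-sinks lead to $b_+$. Thus $\A'$ is a safety DFA with $(n-1)\ell+3$ states, and the word $1$ leads to $b_+$.

Number the positions of a binary word $x$ from $0$. Call $x$ \emph{legal} if its ones occur only at positions congruent to one of $2,4,\dots,2m$ modulo $\ell$. Its \emph{decoding} has a letter $\sigma_h$ for each one at a position congruent to $2h$. Then $\Rej(\A')$ consists of the words $x11y$ in which $x$ is legal, $|x|\equiv1\pmod\ell$, and the decoding of $x$ is in $\Rej(\A)$.

For $u\in\Sigma^*$, let $E(u)$ be $0^\ell$ followed by the image of $u$ under the morphism $\sigma_h\mapsto0^{2h}\,1\,0^{\ell-2h-1}\,0^\ell$. Then $u\in\Rej(\A)$ if and only if $E(u)011\in\Rej(\A')$.

(i) By this equivalence, the residual $E(u)^{-1}\Rej(\A')$ determines $u^{-1}\Rej(\A)$.

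(ii) Let $x11y\in\Rej(\A')$ be as above, and let $M$ be a certificate for the decoding of $x$ with $\|M\|\le k$. Replacing $\Rej(\A)$ by $M$ in the description of $\Rej(\A')$ gives a certificate for $x11y$. A partial DFA for it stores the phase and a non-empty residual of $M$, and it needs two further states for $11y$.

(iii) Let $w\in\Rej(\A)$ have cost at least $n-1$, and let $M'$ be a certificate for $E(w)011$. Then $M=\{u\mid E(u)011\in M'\}$ is a certificate for $w$, so $\|M\|\ge n-1$.

For $0\le i<\ell$, let $E_i(u)$ be $E(u)$ without its last $\ell-i$ zeros. The residual $E_i(u)^{-1}M'$ determines $u^{-1}M$. If $u^{-1}M$ is non-empty, then so is $E_i(u)^{-1}M'$, and $E_i(u)$ leads to a state of phase $i$. So for every $i$, at least $n-1$ non-empty residuals of $M'$ are contained in sets of the form $\Rej_{(s,i)}$.

A word in $\Rej_{(s,i)}$ has the form $x11y$, where $x$ leads from $(s,i)$ to $(s_-,1)$. All ones of $x$ are read in the phases $2,4,\dots,2m$, and its last letter, if any, is read in phase $0$. Hence the displayed factor $11$ is the first one in the word, and its position $|x|\equiv1-i\pmod\ell$ determines $i$. The residuals counted for different phases are therefore distinct. Moreover, they contain only words of length at least two.

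There are two further residuals: $(E(w)01)^{-1}M'$ contains the word $1$ but not the empty word, and $(E(w)011)^{-1}M'$ contains the empty word. In total, $\|M'\|\ge(n-1)\ell+2=|\A'|-1$.
\end{proof}

\subsection{Optimality of the Gap -- Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Over a fixed alphabet, there are $2^{O(h\log(h+1))}$ DFAs with at most $h$ states, up to renaming. A DFA $\A$ with $n$ states fails to be $h$-decomposable if and only if it rejects a word that is accepted by all those $\B$ among them that satisfy $\Lang(\A)\subseteq\Lang(\B)$. We can list these $\B$, guess the word letter by letter, and store only the current states. By Savitch's theorem, $h$-decomposability is thus decidable in space $2^{O(h\log(h+1))}+n^{O(1)}$.

Suppose that $\Gap[k]$ is \ExpSpace-hard over this alphabet, and take any language in \ExpSpace. Its reduction maps inputs of length $N$ to minimal DFAs with $n\le N^{O(1)}$ states. Since $k(n)=n^{o(1)}$, we have $k(n)\le\sqrt N$ for all large $N$. If $n=1$, the DFA is prime. Otherwise, let $h=\min\{\lfloor\sqrt N\rfloor,n-1\}$. Under the promise, the DFA is prime if and only if it is not $h$-decomposable, and this can be decided in space $2^{O(\sqrt N\log N)}$. So $\ExpSpace\subseteq\textsc{DSpace}(2^N)$, contradicting the space hierarchy theorem.
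\end{proof}

\end{document}
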